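\documentclass[a4paper]{article}
\usepackage{amssymb,amsfonts,mathrsfs,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\Ac}{{\mathscr A}}
\newcommand{\Bc}{{\mathscr B}}
\newcommand{\Ec}{{\mathscr E}}
\newcommand{\Ic}{{\mathscr I}}
\newcommand{\Mc}{{\mathscr M}}
\newcommand{\Nc}{{\mathscr N}}
\newcommand{\Rc}{{\mathscr R}}
\newcommand{\Uc}{{\mathscr U}}
\newcommand{\Mch}{\widehat{\mathscr M}}
\newcommand{\Th}{\widehat{T}}
\newcommand{\eh}{\hat{e}}
\newcommand{\gh}{\hat{g}}
\newcommand{\nat}{\natural}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
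\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}}

\begin{document}

\begin{center}
{\bf EXTENSIONS AND PARAMETRICES}
\vskip 0.7cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 0.3cm

\begin{abstract}
For any extension of complex algebras, the index map in lower algebraic
$K$-theory is adjoint to the connecting morphism in periodic cyclic cohomology.
Nistor \cite{Ni} deduced this from excision and a universal example. Perrot
\cite{P} proved an explicit version, for renormalized traces, by means of the
bivariant Chern character of quasihomomorphisms. We give an elementary proof of
Perrot's theorem in full generality, and recover Nistor's adjunction formula
from it. A renormalized trace assigns a numerical index to every matrix with
invertible symbol, and the two sides of the formula are the index of the same
symbol.
\end{abstract}

\vskip 0.5cm

\section{Introduction}

An extension of associative algebras over $\cc$
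\begin{equation}
(E)\ :\ 0\to\Bc\to\Ec\to\Ac\to 0
\end{equation}
has a boundary map $\Ind_E:K_1(\Ac)\to K_0(\Bc)$ in algebraic $K$-theory
\cite{M}. By the excision theorem of Cuntz and Quillen \cite{CQ97} it also has a
boundary map $E^*:HP^0(\Bc)\to HP^1(\Ac)$ in periodic cyclic cohomology. Nistor
\cite{Ni} showed that the two are adjoint. With the pairings normalized as in
\cite{P}, this reads
\begin{equation}
\langle[\tau],\Ind_E([g])\rangle=\sqrt{2\pi i}\,\langle E^*([\tau]),[g]\rangle\ .
\label{main}
\end{equation}
His proof begins with the case of a trace, which is settled by a formula of
Fedosov type. It then passes to a universal extension, where excision shows that
traces account for all classes, and concludes by naturality.

Perrot \cite{P} made (\ref{main}) explicit. He represents $[\tau]$ by a trace on
a power of an ideal $\Rc$ in an algebra $\Mc$ lying over $\Ec$, and computes
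$E^*([\tau])$ from any linear extension $\tau_R$ of this trace to $\Mc$, called
a renormalization. His main theorem \cite[Theorem 4.3]{P} is (\ref{main}) for
these representatives. To prove it he pulls $(E)$ back to an invertible
extension, identifies $E^*$ with the bivariant Chern character of a
quasihomomorphism by transgression and homotopy, and invokes an index
computation from \cite{P5}.\\

Our purpose is to prove this theorem directly. The point is that $\tau_R$ is a
trace on a high power of the whole kernel $\Ic$ of $\Mc\to\Ac$. It therefore
assigns a number $\ind(x)$ to every matrix $x$ which is invertible modulo $\Ic$,
possibly between the ranges of two idempotents. Like the Fredholm index, this
number is unchanged by perturbations in $\Ic$ and by invertible factors. Let $P$
be a lift of $g^{-1}$, and let $\eh=G^{-1}pG$ be Milnor's index idempotent,
formed over $\Mc$ instead of $\Ec$. The proof is then the chain of equalities
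$$
\langle[\tau],\Ind_E([g])\rangle=\ind(p\eh)=\ind(pG^{-1}p)=\ind(P)
=\sqrt{2\pi i}\,\langle E^*([\tau]),[g]\rangle\ .
$$
The same two properties of $\ind$ show that the left-hand side does not depend
on the idempotent used to compute it. So the general case needs only the kind of
calculation which settles the case of a trace. No universal example, homotopy or
bivariant theory occurs, and no cyclic cohomology group has to be computed.\\

The tools are classical. The expression of an index through powers of the
remainders of a parametrix is due to Calder\'on \cite{Ca} and Fedosov \cite{F}.
It entered cyclic cohomology with Connes \cite{C85}; see \cite{Br} for its use
with Quillen's higher traces \cite{Q}. The closest precedent for our argument is
the trace case in \cite[\S1.1]{Ni}, and a similar boundary computation in the
$X$-complex appears in \cite{Cu} for the Toeplitz extension. The elliptic arrows
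used below are the usual cycles of relative $K$-theory. The identities for odd
powers of a difference of idempotents, and their interpretation as an index,
come from Effros \cite{Ef} and Avron, Seiler and Simon \cite{ASS}. Liftings,
renormalizations and the pairing (\ref{even}) are Perrot's. What we add is the
observation that these tools, applied to the ideal $\Ic$, prove the whole
theorem.\\

Section \ref{scm} contains the definitions, and section \ref{spar} constructs
the numerical index. Section \ref{sind} proves the theorem, and then derives
(\ref{main}) for all classes in $HP^0(\Bc)$, with the Chern-Connes pairing and
the boundary map of \cite{CQ97}. No result of \cite{P} is used. Besides the
standard constructions of \cite{M,CQ95}, we need only the lifting of idempotents
modulo a nilpotent ideal. Excision appears in the last corollary alone, where it
is required to define the boundary map.

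\section{Connecting morphism}\label{scm}

We use the formalism of Cuntz and Quillen \cite{CQ95}. Algebras need not have a
unit, and $\Mc^+=\Mc\oplus\cc$ is the unitalization of $\Mc$. The
$\zz_2$-graded complex $X(\Mc)$ has even part $\Mc$ and odd part
$\Omega^1\Mc/[\Mc,\Omega^1\Mc]$. The quotient map on one-forms is written
$\nat$, we put $\dd 1=0$, and the boundary is
$$
\partial x=\nat\dd x\ ,\qquad \partial(\nat\, x\dd y)=[x,y]\ .
$$
An ideal $\Rc\subset\Mc$ determines the subcomplexes
$$
F^{2j+1}_{\Rc}X(\Mc)\ :\quad \Rc^{j+1}\ \rightleftarrows\
\nat(\Rc^{j+1}\dd\Mc+\Rc^j\dd\Rc)\ ,\qquad j\geq 0\ ,
$$
where $\Rc^0=\Mc^+$. The first of them, $F^1_{\Rc}X(\Mc)$, is the kernel of
$X(\Mc)\to X(\Mc/\Rc)$.

Given a second ideal $\Nc$, let $X(\Mch)$ be the projective system of complexes
$X(\Mc/\Nc^k)$, and let $F^{2j+1}_{\Rc}X(\Mch)$ be the system formed by the
images of $F^{2j+1}_{\Rc}X(\Mc)$. A cochain over such a system is a linear form
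on one of its terms, identified with its pullbacks. These are the same cochains
as in \cite{P}, where one divides by the $\Nc$-adic filtration, because
$F^{2k+1}_{\Nc}\subset F^1_{\Nc^k}\subset F^{2k-1}_{\Nc}$. For the non-unital
tensor algebra $T\Ac$ and the kernel $J\Ac$ of the multiplication map
$T\Ac\to\Ac$, one obtains the system $X(\Th\Ac)$, whose cohomology is
$HP^*(\Ac)$.

\begin{definition}
A \emph{lifting} of $(E)$ is an algebra $\Mc$ with two ideals $\Rc,\Nc$ and an
isomorphism $\Mc/\Nc\cong\Ec$ under which $\Rc$ is mapped onto $\Bc$. We put
$\Ic=\Rc+\Nc$, so that $\Mc/\Ic=\Ac$.
\end{definition}

This is equivalent to the $3\times3$ diagram of \cite[Definition 2.1]{P}, whose
remaining entries are $\Rc\cap\Nc$, $\Mc/\Rc$ and $\Nc/(\Rc\cap\Nc)$.

Fix a lifting, an integer $n\geq0$, and an even cocycle $\tau$ over
$F^{4n+1}_{\Rc}X(\Mch)$. Put $m=2n+1$. Then $\tau$ is a linear form on $\Rc^m$
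which kills $\Rc^m\cap\Nc^k$ for large $k$, and the cocycle condition implies
\begin{equation}
\tau([\Rc^m,\Mc^+])=0\ . \label{cocycle}
\end{equation}

\begin{definition}
A \emph{renormalization} of $\tau$ is a linear form $\tau_R$ on $\Mc$ which
extends $\tau$ and vanishes on $\Nc^k$ for some $k\geq1$.
\end{definition}

Fix $\tau_R$ and $k$, and put $l=m+k$. A product of $l$ factors, each in $\Rc$
or in $\Nc$, has at least $m$ factors in $\Rc$ or at least $k$ factors in $\Nc$.
Together with (\ref{cocycle}) this gives
\begin{equation}
\Ic^l\subset\Rc^m+\Nc^k\ ,\qquad \tau_R([\Ic^l,\Mc^+])=0\ . \label{key}
\end{equation}
A linear section $\si:\Ac\to\Mc$ extends to a homomorphism $\si_*:T\Ac\to\Mc$
which maps $J\Ac$ into $\Ic$. The odd cocycle
\begin{equation}
\tau_R\partial\si_*\ :\ \nat\,x\dd y\longmapsto\tau_R([\si_*x,\si_*y])
\label{conn}
\end{equation}
over $X(T\Ac)$ descends to $X(T\Ac/(J\Ac)^l)$ by (\ref{key}). Its class is, by
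definition, $E^*([\tau])\in HP^1(\Ac)$. We shall prove the theorem for every
choice of $\tau_R$ and $\si$, so we do not need to know that this class is
independent of them.

\section{Parametrices}\label{spar}

In this section $\La$ is a unital algebra, $I$ is an ideal, $l\geq1$ is an
integer, and $t$ is a linear form on $\La$ such that $t([I^l,\La])=0$.

\begin{definition}
An \emph{arrow} $x:e\to f$ consists of two idempotents $e,f\in\La$ and an
element $x\in f\La e$. A \emph{parametrix of order $j$} for $x$ is an arrow
$y:f\to e$ such that $e-yx$ and $f-xy$ lie in $I^j$. The arrow $x$ is
\emph{elliptic} if it has a parametrix of order one.
\end{definition}

\begin{lemma}\label{lind}
An elliptic arrow $x:e\to f$ has a parametrix $y$ of order $l$, and the number
\begin{equation}
\ind(x)=t(e-yx)-t(f-xy) \label{defind}
\end{equation}
does not depend on its choice. Moreover:
\begin{itemize}
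\item[(a)] $\ind(x)=t\big((e-yx)^j-(f-xy)^j\big)$ for every parametrix $y$ of
order one and every $j\geq l$.
\item[(b)] Every arrow $x':e\to f$ with $x'-x\in I$ is elliptic, and
$\ind(x')=\ind(x)$.
\item[(c)] For invertible $u\in\La$, the arrow $xu:u^{-1}eu\to f$ is elliptic,
and $\ind(xu)=\ind(x)$.
\end{itemize}
\end{lemma}
{\it Proof:} Let $y$ be a parametrix of order one, with remainders $S_0=e-yx$
and $S_1=f-xy$. Since $S_0y=yS_1$, the arrow $y_j=y+S_0y+\ldots+S_0^{j-1}y$
satisfies
\begin{equation}
e-y_jx=S_0^j\ ,\qquad f-xy_j=S_1^j\ . \label{geom}
\end{equation}
So $y_j$ is a parametrix of order $l$ when $j\geq l$. If $z$ and $z'$ are two
parametrices of order $l$, then
$$
z-z'=z(f-xz')-(e-zx)z'\ \in I^l\ ,
$$
and the two values of (\ref{defind}) differ by $t([x,z-z'])=0$. Thus $\ind(x)$
is well defined, and (a) follows from (\ref{geom}).

Exchanging the roles of $x$ and $y$ in (a) gives $\ind(x)=-\ind(y)$. As $y$ is
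also a parametrix of order one for $x'$, this proves (b).

Finally, if $z$ is a parametrix of order $l$ for $x$, then $u^{-1}z$ is one for
$xu$. The remainder $f-xz$ is unchanged, and $S=e-zx$ is replaced by
$u^{-1}Su=S+[u^{-1}S,u]$. Since $u^{-1}S\in I^l$, this proves (c). \cqfd\\

\section{Index theorem}\label{sind}

We first describe the index map \cite{M}. The group $K_0(\Bc)$ is the kernel of
$K_0(\Bc^+)\to K_0(\cc)$. Its elements have the form $[e]-[p]$, where $e$ is an
idempotent matrix over $\Bc^+$ and $p$ is its scalar part. A class in $K_1(\Ac)$
is represented by an invertible $g\in M_r(\Ac^+)$ with scalar part $1$. For any
two square matrices $P,Q$ of size $r$ over a unital algebra, put
\begin{equation}
G=\begin{pmatrix}0&1\\-1&P\end{pmatrix}
\begin{pmatrix}1&0\\Q&1\end{pmatrix}
\begin{pmatrix}1&-P\\0&1\end{pmatrix}
=\begin{pmatrix}Q&1-QP\\PQ-1&2P-PQP\end{pmatrix}\ . \label{milnor}
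\end{equation}
Each of the three factors is invertible. If $Q,P\in M_r(\Ec^+)$ are any lifts of
$g,g^{-1}$, then
\begin{equation}
\Ind_E([g])=[G^{-1}pG]-[p]\ ,\qquad p=\begin{pmatrix}1_r&0\\0&0\end{pmatrix}\ .
\label{Ind}
\end{equation}

Next come the two pairings. Let $\varphi$ be an odd cocycle over
$X(T\Ac/(J\Ac)^l)$, and let $\gh$ be a lift of $g$ over $(T\Ac/(J\Ac)^l)^+$. It
is invertible because $J\Ac/(J\Ac)^l$ is nilpotent. The Chern-Connes pairing
\cite[\S12]{CQ95}, normalized as in \cite{P}, is
\begin{equation}
\langle[\varphi],[g]\rangle=\frac{1}{\sqrt{2\pi i}}\,
\varphi\big(\nat\tr(\gh^{-1}\dd\gh)\big)\ . \label{odd}
\end{equation}
For $[e]-[p]\in K_0(\Bc)$, choose an idempotent lift $\eh$ of $e$ over
$(\Rc/(\Rc\cap\Nc^k))^+$. The even pairing of \cite{P} is
\begin{equation}
\langle[\tau],[e]-[p]\rangle=\tau\big(\tr(\eh-p)^m\big)\ , \label{even}
\end{equation}
where $\tr a^m$ stands for $\tr(a^m)$. Lemma \ref{lpair} will show that it is
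well defined.

Formulas (\ref{conn}) and (\ref{even}) involve only the quotient $\Mc/\Nc^k$,
which is again a lifting of $(E)$. In the proofs of the lemma and the theorem we
may therefore assume that
\begin{equation}
\Nc^k=0\ ,\qquad\text{so that}\qquad \Ic^l\subset\Rc^m\ . \label{nil}
\end{equation}
The surjection $\Rc^+\to\Bc^+$ then has nilpotent kernel. It is standard that
idempotent matrices lift along such a surjection, and that the induced map
$K_0(\Rc^+)\to K_0(\Bc^+)$ is bijective \cite[Lemma II.2.2]{W}. We apply section
\ref{spar} to matrices of any size $s$, with
$$
\La=M_s(\Mc^+)\ ,\qquad I=M_s(\Ic)\ ,\qquad t=\tau_R\circ\tr\ ,\qquad
\tau_R(1)=0\ .
$$
The hypothesis on $t$ follows from (\ref{key}), since $I^l=M_s(\Ic^l)$ and
$\tr[x,y]=\sum_{\alpha,\beta}[x_{\alpha\beta},y_{\beta\alpha}]$.

\begin{lemma}\label{lpair}
Let $\eh$ be an idempotent matrix over $(\Rc/(\Rc\cap\Nc^k))^+$ with scalar part
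$p$. The arrow $p\eh:\eh\to p$ is elliptic, and for every odd $q\geq m$
\begin{equation}
\tau\big(\tr(\eh-p)^q\big)=\ind(p\eh)\ . \label{pairind}
\end{equation}
The number \textup{(\ref{even})} depends only on the class
$[e]-[p]\in K_0(\Bc)$ and on the cohomology class of $\tau$.
\end{lemma}
{\it Proof:} The matrix $a=\eh-p$ has entries in $\Rc$, and
$$
a^2\eh=\eh a^2=\eh-\eh p\eh\ ,\qquad a^2p=pa^2=p-p\eh p\ .
$$
So $\eh p$ is a parametrix of order one for $p\eh$, with remainders $a^2\eh$ and
$a^2p$. Lemma \ref{lind}(a) gives $\ind(p\eh)=t(a^{2j+1})$ for $j\geq l$.
Subtracting the two identities above gives
$a-a^3=\eh p\eh-p\eh p=[[a,p],p\eh]$. Since $a^2$ commutes with $p\eh$, for odd
$q$ we get
$$
a^q-a^{q+2}=\big[a^{q-1}[a,p]\,,\,p\eh\big]\ .
$$
The matrix $a^{q-1}[a,p]$ has entries in $\Rc^q$. Hence $t(a^q)=t(a^{q+2})$ for
odd $q\geq m$ by (\ref{cocycle}), and (\ref{pairind}) follows.

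The left-hand side of (\ref{pairind}) is additive under direct sums and
invariant under conjugation by scalar matrices. Every invertible matrix over
$\Rc^+$ is the product of a scalar one and an invertible $u$ with scalar part
$1$. Put $\eh'=u^{-1}\eh u$. Both $p\eh u$ and $p\eh'$ are arrows $\eh'\to p$
congruent to $p$ modulo $I$, so parts (c) and (b) of Lemma \ref{lind} give
$$
\ind(p\eh)=\ind(p\eh u)=\ind(p\eh')\ .
$$
Thus (\ref{pairind}) defines a homomorphism on $K_0(\Rc^+)\cong K_0(\Bc^+)$. It
vanishes on scalar idempotents, so its value on $[e]-[p]$ is (\ref{even}). This
value does not change when $k$ is increased, because a lift at a higher level
reduces to a lift at level $k$.

Finally $\dd p=0$, and $\eh^2=\eh$ implies $\dd\eh=[[\dd\eh,\eh],\eh]$. As
$a^{m-1}$ commutes with $\eh$,
$$
\nat\dd\tr a^m=m\,\nat\tr(a^{m-1}\dd\eh)
=m\,\nat\tr\big[a^{m-1}[\dd\eh,\eh]\,,\,\eh\big]=0\ .
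$$
So $\tr a^m$ is a cycle at every level $k$, and coboundaries vanish on it.
\cqfd\\

\begin{theorem}[Perrot]\label{t}
Let $(\Mc,\Rc,\Nc)$ be a lifting of an extension $(E)$, let $n\geq0$, and let
$\tau$ be an even cocycle over $F^{4n+1}_{\Rc}X(\Mch)$. For every
renormalization $\tau_R$, every linear section $\si$ and every
$[g]\in K_1(\Ac)$,
$$
\langle[\tau],\Ind_E([g])\rangle=\sqrt{2\pi i}\,\langle E^*([\tau]),[g]\rangle\ .
$$
Both sides equal $\tau_R(\tr[P,Q])$, for any lifts $Q,P\in M_r(\Mc^+)$ of
$g,g^{-1}$ which are inverse to each other modulo $\Ic^l$.
\end{theorem}
{\it Proof:} Represent $\gh$ and $\gh^{-1}$ by matrices over $(T\Ac)^+$ and apply
$\si_*$. This yields a pair $Q,P$ as in the statement, and for this pair the
definitions (\ref{conn}) and (\ref{odd}) say that
$$
\sqrt{2\pi i}\,\langle E^*([\tau]),[g]\rangle=\tau_R(\tr[P,Q])\ .
$$
Now let $Q,P$ be any pair as in the statement. Form the matrix $G$ of
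(\ref{milnor}) over $\Mc^+$, and put $\eh=G^{-1}pG$ with $p$ as in (\ref{Ind}).
By (\ref{nil}) the off-diagonal blocks of $G$ have entries in $\Rc$, hence so
does $\eh-p=G^{-1}[p,G]$. Thus $\eh$ is an idempotent over $\Rc^+$ lifting the
index idempotent in (\ref{Ind}). Lemma \ref{lpair}, followed by Lemma
\ref{lind}(c) with $u=G^{-1}$, gives
$$
\langle[\tau],\Ind_E([g])\rangle=\ind(p\eh:\eh\to p)=\ind(pG^{-1}p:p\to p)\ .
$$
Modulo $\Ic$ the matrix $G$ is $g\oplus g^{-1}$, so $pG^{-1}p$ is congruent to
$P\oplus0$. The arrow $P\oplus0:p\to p$ has the parametrix $Q\oplus0$ of order
$l$. By Lemma \ref{lind}(b) and (\ref{defind}),
$$
\ind(pG^{-1}p)=\tau_R(\tr(1-QP))-\tau_R(\tr(1-PQ))=\tau_R(\tr[P,Q])\ ,
$$
which completes the proof. \cqfd\\

\begin{remark}\textup{The last assertion of the theorem is the explicit formula
of \cite[Corollary 4.4]{P}. It is the form in which the theorem is applied in
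\cite[\S5]{P} to families of pseudodifferential operators.}
\end{remark}

It remains to pass from cocycles to classes in $HP^0(\Bc)$. Let $\Uc$ be the
kernel of the natural surjection $\rho:T\Ec\to T\Ac$, that is, the ideal
generated by $\Bc$. Then $(T\Ec,\Uc,J\Ec)$ is a lifting of $(E)$, and the
sequence
\begin{equation}
0\to F^1_{\Uc}X(\Th\Ec)\to X(\Th\Ec)\stackrel{\rho}{\longrightarrow}
X(\Th\Ac)\to0 \label{rel}
\end{equation}
is exact at every level. The excision theorem \cite{CQ97} states that the
natural map $X(\Th\Bc)\to F^1_{\Uc}X(\Th\Ec)$ induces an isomorphism in
cohomology. So every $\xi\in HP^0(\Bc)$ is the restriction of an even cocycle
$\tau_0$ over $F^1_{\Uc}X(\Th\Ec)$, unique up to coboundaries. The Cuntz-Quillen
boundary $\delta\xi\in HP^1(\Ac)$ is the image of $[\tau_0]$ under the boundary
map of (\ref{rel}).

For an arbitrary lifting, a linear section $\lambda:\Ec\to\Mc$ with
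$\lambda(\Bc)\subset\Rc$ induces a homomorphism $\lambda_*:T\Ec\to\Mc$ which maps
$\Uc$ into $\Rc$ and $J\Ec$ into $\Nc$. As in \cite[\S2]{P}, the cocycle $\tau$
is said to \emph{represent} $\xi$ if $\tau\lambda_*$ is cohomologous to the
restriction of $\tau_0$ to $F^{4n+1}_{\Uc}X(\Th\Ec)$.

\begin{corollary}[Nistor]
For every extension $(E)$, every $\xi\in HP^0(\Bc)$ and every $[g]\in K_1(\Ac)$,
the Chern-Connes pairings satisfy
$$
\langle\xi,\Ind_E([g])\rangle=\sqrt{2\pi i}\,\langle\delta\xi,[g]\rangle\ .
$$
If $\tau$ represents $\xi$, then \textup{(\ref{even})} is the Chern-Connes
pairing with $\xi$, so this number is the one in Theorem \ref{t}.
\end{corollary}
{\it Proof:} The Chern-Connes pairing of $\xi$ with $[e]-[p]$ is
$\tau_0(\tr(\eh-p))$, where $\eh$ is an idempotent lift of $e$ over
$(T\Bc/(J\Bc)^k)^+$ and $k$ is large \cite[\S12]{CQ95}. Since $T\Bc$ maps into
$\Uc$, this is the pairing (\ref{even}) for $\tau_0$, with $n=0$.

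Let $\tau_{0,R}$ be a renormalization of $\tau_0$. By the definition of the
boundary map, $\tau_{0,R}\partial=\varphi\rho$ for a cocycle $\varphi$ of class
$\delta\xi$. Take for $\si$ a linear section $\Ac\to\Ec\subset T\Ec$. Then
$\rho\si_*$ is the identity of $T\Ac$, so
$\tau_{0,R}\partial\si_*=\varphi$ and $E^*([\tau_0])=\delta\xi$. The formula is
therefore Theorem \ref{t} for $\tau_0$.

Suppose that $\tau$ represents $\xi$. The cocycles $\tau$ and $\tau\lambda_*$
have the same pairing with $K_0(\Bc)$, because $\lambda_*$ carries idempotent
lifts to idempotent lifts. By Lemma \ref{lpair} we may replace $\tau\lambda_*$
by the restriction of $\tau_0$, which gives $\tau_0(\tr(\eh-p)^m)$. By
(\ref{pairind}) for $\tau_0$, this equals $\tau_0(\tr(\eh-p))$. \cqfd\\

\end{document}
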